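# A complexity dichotomy for probability specifications in Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many questions about a Markov decision process ask whether some scheduler makes a fixed number of probabilities satisfy a fixed arithmetic condition. This work classifies all such questions. For every condition expressible in first-order real arithmetic, the problem is in P or NP-complete. The dividing line is geometric: hardness arises when the closure of a rational affine section of the condition contains a concave arc. The tractable class is strictly larger than the class of finite unions of convex sets. Its algorithm rests on a new theorem about semialgebraic sets, proved by tropical methods. If a compact set has no concave arc, then its intersections with convex polytopes project onto boundedly many intervals. The dichotomy covers ω-regular events, probability-raising causality and all semialgebraic quality measures for causes.

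## 1. Introduction

The analysis of a probabilistic system often concerns relations between several events. A designer may ask whether two failures are independent, whether an alarm is correlated with a fault, or whether one event is a cause of another. Each question compares a few probabilities in a non-linear way. In a Markov chain one computes these probabilities and evaluates the condition. In a Markov decision process (MDP) they depend on the scheduler, and they range over a polytope that can have exponentially many vertices even in the plane.

Baier, Piribauer and Ziemek [BPZ24] met this difficulty in their theory of probability-raising causes. A cause candidate and an effect divide the executions into true and false positives and negatives, with probabilities $\mathsf{tp},\mathsf{fp},\mathsf{tn},\mathsf{fn}$. Their global probability-raising (GPR) condition demands $\mathsf{tp}\cdot\mathsf{tn}>\mathsf{fp}\cdot\mathsf{fn}$ under every scheduler that reaches the candidate. They place this check in coNP and leave its hardness open. They also rate causes by functions of the four probabilities, obtaining polynomial-time algorithms for three such functions and a PSPACE bound for general algebraic ones.

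Behind these results lies a general question: *which conditions on a fixed number of probabilities can be checked efficiently?* We answer it for all conditions definable in real arithmetic. Arbitrary Boolean combinations, strict inequalities, equations and input thresholds are allowed.

### Contributions

We introduce concave arcs and state the dichotomy in Section 3. Informally, a concave arc is a curve in a set that bends towards a region the set avoids.

The main difficulty is to turn the absence of this local pattern into an algorithm. Such sets need not be finite unions of convex sets, so convex programming on pieces does not suffice. Section 4 proves a global substitute: cutting the set with a convex polytope leaves only boundedly many intervals in any one-dimensional projection. Section 5 derives a nested binary search from this bound and proves that a single concave arc implies NP-hardness. Section 6 gives applications. Table 1 collects the results.

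| Problem | Earlier bound | This work |
|---|---|---|
| any fixed first-order specification | PSPACE, via the theory of the reals | in P or NP-complete |
| closed specification without parameters | PSPACE | the same, with a decidable criterion |
| threshold for an algebraic quality measure | PSPACE [BPZ24] | in P or NP-complete |
| threshold for the Matthews correlation coefficient | PSPACE [BPZ24] | NP-complete |
| GPR condition | coNP [BPZ24] | coNP-complete |

*Table 1. Complexity results for MDPs.*

### Related work

Linear conditions are well understood. Etessami et al. [EKVY08] treat thresholds on several probabilities, and Gerlach et al. [GWÁ+26] treat comparisons between weighted sums of probabilities. Non-linear quality measures for predictors are studied further in [BKPZ25].

For general polytopes, particular non-convex objectives are known to be NP-hard. These include quadratic forms with one negative eigenvalue [PV91, CX26] and the product of two variables [Mat96]. Mittal and Schulz [MS13] give approximation schemes for a broad class of low-rank objectives. Bodirsky, Jonsson and von Oertzen [BJO12] study linear programming extended by semialgebraic constraints. There a constraint may be used arbitrarily often, and a failure of essential convexity at rational points already causes hardness. Here the constraint is used once, and the boundary lies elsewhere. We know of no earlier classification for this setting, for MDPs or for polytopes.

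Several ingredients come from other areas. Lemma 4.1 is a form of a Ramsey theorem of Pór [Pór18]. We use the semilinearity theorem of Allamigeon, Gaubert and Skomra [AGS20] and the viewpoint of tropical convexity [DS04]. The lower bound uses the tent-map expansion of the square function, known from Yarotsky [Yar17]. Polytopes with exponentially large parabolic shadows appear in [GHOT13].

## 2. Preliminaries

### 2.1. Markov decision processes

An MDP $\mathcal M=(S,\mathit{Act},P,\mathit{init})$ is finite and has rational transition probabilities encoded in binary. Schedulers may use randomization and memory. A state without actions is terminal. Until Section 6 we assume that $\mathcal M$ has no end components, so a terminal state is reached almost surely.

Let the terminal states be partitioned into possibly empty sets $T_1,\dots,T_k$. The *outcome* of a scheduler $\mathfrak S$ is the point
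$$\bigl(\Pr^{\mathfrak S}(\Diamond T_1),\dots,\Pr^{\mathfrak S}(\Diamond T_k)\bigr)$$
of the probability simplex $\Delta\subseteq\mathbb R^k$. The set $Q_{\mathcal M}$ of all outcomes is a linear image of the polytope of expected state-action frequencies [EKVY08; BPZ24, Section 4.2].

### 2.2. Projected polytopes

A *projected polytope* $Q$ is given by rational inequalities describing a polytope, together with a rational linear map whose image of that polytope is $Q$. We use the following standard facts [GLS88, Chapter 6].

**(LP)** Vertices and facets of $Q$ have polynomial bit size. The affine hull of $Q$ and a relative interior point $q_0$ are computable in polynomial time. Suppose $Q$ is full-dimensional, and write each facet inequality as $f\ge0$ with $f$ affine and $f(q_0)=1$. Given a rational point $z$, a facet minimizing $f(z)$ can be found in polynomial time by optimizing over the polar.

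### 2.3. Semialgebraic sets and valuations

We freely use semialgebraic choice, the Tarski transfer principle, and the attainment of maxima on closed bounded sets. We also use that univariate semialgebraic functions are piecewise monotone and $C^3$. These facts hold over every real closed field [BCR98].

**(QE)** [BPR06, Theorem 14.16] For a fixed number of variables and a fixed degree, quantifier elimination takes polynomial time. If the input coefficients have bit size $\tau$, the output polynomials have bounded degree and bit size $O(\tau)$, regardless of the number of input polynomials.

Let $K$ be a real closed field properly containing $\mathbb R$. An element is *finite* if its absolute value is bounded by a natural number. It is *infinitesimal* if its absolute value is below every positive real.

Let $\Gamma$ be the quotient of $K_{>0}$ by the subgroup of all $x$ with $x$ and $1/x$ finite. Written additively, $\Gamma$ is a non-trivial divisible ordered abelian group. The quotient map $\operatorname{val}$ is monotone and satisfies
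$$\operatorname{val}(xy)=\operatorname{val}x+\operatorname{val}y,\qquad \operatorname{val}(x+y)=\max(\operatorname{val}x,\operatorname{val}y).$$
We apply it to vectors coordinatewise.

**(Trop)** [AGS20, Theorem 3.1] If $Z\subseteq K_{>0}^D$ is semialgebraic, then $\operatorname{val}Z$ is a finite Boolean combination of sets $\{w:\langle a,w\rangle>c\}$ with $a\in\mathbb Z^D$ and $c\in\Gamma$.

The set $\operatorname{val}Z$ is also closed. Indeed, consider a point of its closure, which we may take to be $0$ after rescaling the coordinates. The function $\max_j(z_j+1/z_j)$ comes within a factor $2$ of its infimum over $Z$ at some $z\in Z$. Its valuation $\max_j|\operatorname{val}z_j|$ is therefore minimal at $z$, and so $\operatorname{val}z=0$.

## 3. Specifications and concave arcs

**Definition 3.1 (Specification).** A *specification* is a first-order formula $\Phi(x,b)$ over $(\mathbb R,+,\cdot,<)$ with rational coefficients, where $x\in\mathbb R^k$ and $b\in\mathbb R^m$. We write $\Phi_b=\{x\in\Delta:\Phi(x,b)\}$.

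The problem $\mathrm{Sat}(\Phi)$ takes an MDP $\mathcal M$, a partition $T_1,\dots,T_k$ of its terminal states, and $b\in\mathbb Q^m$. It asks whether $Q_{\mathcal M}\cap\Phi_b\ne\varnothing$.

The formula is fixed, while the parameters $b$ are part of the input. A requirement on *all* schedulers is the complement of $\mathrm{Sat}(\neg\Phi)$.

**Definition 3.2 (Concave arc).** Let $X\subseteq\mathbb R^d$ be semialgebraic. A *concave arc* of $X$ consists of a semialgebraic $C^3$ curve $\gamma:J\to X$ on a non-empty open interval and a semialgebraic $C^3$ function $\psi$ on an open neighbourhood $W$ of $\gamma(J)$, such that
$$\psi\ge0\text{ on }X\cap W,\qquad \psi\circ\gamma=0,\qquad \langle\nabla\psi(\gamma(t)),\gamma''(t)\rangle<0\quad(t\in J).$$

The same definition applies over any real closed field. It is invariant under affine isomorphisms. It also does not depend on whether $X$ is viewed in $\mathbb R^d$ or in an affine subspace containing it.

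Our two main results are as follows.

**Theorem 3.3 (Dichotomy).** *Let $\Phi$ be a specification.*

1. *Suppose that $\operatorname{cl}(\Phi_b\cap A)$ has a concave arc for some $b\in\mathbb Q^m$ and some rational affine subspace $A$. Then $\mathrm{Sat}(\Phi)$ is NP-complete, even for acyclic MDPs.*
2. *Otherwise, $\mathrm{Sat}(\Phi)$ is in P.*

**Theorem 3.4 (Boundedly many intervals).** *Let $(X_a)_a$ be a semialgebraic family of compact subsets of $\mathbb R^d$. There is a number $N$ with the following property. If $X_a$ has no concave arc, then $\pi(X_a\cap P)$ has at most $N$ connected components, for every convex polytope $P$ and every linear map $\pi:\mathbb R^d\to\mathbb R$.*

The bound is independent of the number of facets of $P$. For a circle, in contrast, an inscribed polygon leaves arbitrarily many isolated points.

### 3.1. Examples and simple properties of concave arcs

A curve inside a convex subset of $X$ is never a concave arc, since $\psi$ would be negative at the midpoints of short chords. Hence finite unions of convex sets have no concave arcs. The converse fails.

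**Example 3.5 (Tractability without a convex decomposition).** For $y<x^2$ put $f(x,y)=3xy-2x^3+2(x^2-y)^{3/2}$, and let
$$X=[-1,1]^3\cap\bigl(\{y\ge x^2\}\cup\{y<x^2,\ z\ge f(x,y)\}\bigr).$$
The graph of $f$ is parametrized by $(t+s,\ t^2+2ts,\ t^3+3t^2s)$ with $s>0$. Its tangent plane is $z=3ty-3t^2x+t^3$, and the Hessian of $f$ is positive semidefinite. Every semialgebraic curve in $X$ thus has a piece inside a convex subset of $X$. So $X$ has no concave arc.

On the other hand, the point $(t',t'^2,t'^3)$ lies at height $(t'-t)^3$ above the tangent plane for $t$. Fix $0<t_1<\dots<t_n<1/2$, and let $p_i$ be the point of the graph with parameters $(t_i,s)$. For small $s$ and $j<i$, the point $p_j$ lies below the tangent plane at $p_i$, so the segment from $p_i$ to $p_j$ leaves $X$. Covering $X$ therefore takes at least $n$ convex sets, for every $n$. ◁

**Example 3.6 (Sections matter).** Let $k=4$, and remove a two-dimensional disc from the interior of $\Delta$. The closure of the remaining set is $\Delta$, which has no concave arc. If the plane of the disc is rational, however, the closure of the section by this plane has one, and the problem is NP-complete. ◁

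We record three properties for later use. The first describes a concave arc at small scale.

**Lemma 3.7.** *Let $(\gamma,\psi)$ be a concave arc with $0\in J$. Put $p=\gamma(0)$, $u=\gamma'(0)$, $v=\gamma''(0)/2$ and $c=-\langle\nabla\psi(p),v\rangle>0$. Let $R\ge1$, let $|s|,|y|\le R$, and let $\rho=hR>0$ be small. Every point $x=p+hsu+h^2yv+O(\rho^3)$ satisfies*
$$x=\gamma(hs)+h^2(y-s^2)v+O(\rho^3),\qquad \psi(x)=-c\,h^2(y-s^2)+O(\rho^3).$$

*Proof.* The first identity is Taylor's formula, and it gives $x-\gamma(hs)=O(\rho^2)$. Now expand $\psi$ at $\gamma(hs)$, where it vanishes and has gradient $\nabla\psi(p)+O(\rho)$. ∎

**Lemma 3.8 (Thickening).** *Let $C=[-\delta,\delta]^d$. If $X+C$ has a concave arc, then so does $X$.*

*Proof.* Let $(\gamma,\psi)$ be the arc, and choose a semialgebraic decomposition $\gamma=\xi+c$ with $\xi(t)\in X$ and $c(t)\in C$. Shrink $J$ so that both curves are $C^3$ and $c$ stays in the relative interior of one face $F$ of $C$.

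The function $\psi(\xi(t)+\cdot\,)$ has a local minimum on $F$ at $c(t)$. So $\nabla\psi(\gamma(t))$ is orthogonal to $F$, hence to $c'(t)$ and $c''(t)$. It follows that $\langle\nabla\psi(\gamma),\xi''\rangle<0$.

In particular, $\xi$ is not constant. After shrinking $J$ again, some coordinate of $\xi$ has a nowhere vanishing derivative. Inverting this coordinate gives a semialgebraic $C^3$ function $T$ with $T(\xi(t))=t$. Put $\tilde\psi(x)=\psi(x+c(T(x)))$. This function is non-negative on $X$ near $\xi(J)$ and vanishes on $\xi$. Its gradient at $\xi(t)$ is $\nabla\psi(\gamma(t))$. Thus $(\xi,\tilde\psi)$ is a concave arc. ∎

**Lemma 3.9 (Change of chart).** *Let $Z\subseteq K^D$ be a semialgebraic set closed under positive scaling, and let $g,\tilde g$ be linear forms that are positive on $Z$. If $Z\cap\{g=1\}$ has a concave arc, then so does $Z\cap\{\tilde g=1\}$.*

*Proof.* Extend $\psi$ homogeneously of degree $0$, and write $\gamma=\lambda\tilde\gamma$ with $\lambda=\tilde g(\gamma)$. The gradient $\nabla\psi(\gamma)$ is orthogonal to $\gamma$ and $\gamma'$, hence to $\tilde\gamma$ and $\tilde\gamma'$. Therefore
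$$\langle\nabla\psi(\gamma),\gamma''\rangle=\lambda\langle\nabla\psi(\gamma),\tilde\gamma''\rangle=\langle\nabla\psi(\tilde\gamma),\tilde\gamma''\rangle.\qquad∎$$

## 4. Sets without concave arcs

This section proves Theorem 3.4. A failure of the theorem yields a long sequence of points separated by gaps. We choose coordinates in which these points have very different orders of magnitude and then apply $\operatorname{val}$. This turns the set into a polyhedral one, where the absence of concave arcs becomes a combinatorial condition. That condition forces the set to meet one of the gaps.

### 4.1. Choosing coordinates

The next lemma is a form of [Pór18, Theorem 1.3]. We include a short proof.

**Lemma 4.1.** *Fix $D\ge2$ and $n$. Consider a sufficiently long sequence in $\mathbb R^D$, any $D$ members of which are linearly independent. There are a subsequence $v_1,\dots,v_n$ and linear forms $\xi_1,\dots,\xi_D$, positive on the subsequence, such that*
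$$\frac{\xi_{j+1}(v_{i+1})}{\xi_j(v_{i+1})}\ \ge\ 2^n\,\frac{\xi_{j+1}(v_i)}{\xi_j(v_i)}\qquad(i<n,\ j<D).$$

*Proof.* It suffices to obtain the factor $2$, since we can then keep every $n$-th term. By Ramsey's theorem, we may assume that the determinants of all increasing $D$-tuples have the same sign. We take this sign to be positive.

For an increasing tuple $(u_1,\dots,u_{D+2})$ and $j<D$, define
$$[x,y]=\det(u_1,\dots,u_{j-1},x,y,u_{j+4},\dots,u_{D+2}),\qquad c_j=\frac{[u_j,u_{j+2}]\,[u_{j+1},u_{j+3}]}{[u_j,u_{j+1}]\,[u_{j+2},u_{j+3}]}.$$
Colour the tuple by the set $\{j:c_j\ge2\}$, and pass to a long monochromatic subsequence.

We claim that its colour contains every $j$. Take $D+3$ terms, and consider the five in positions $j,\dots,j+4$. Modulo the other $D-2$ terms, they are plane vectors with positive pairwise determinants. In suitable coordinates they are thus positive multiples of $(1,t_1),\dots,(1,t_5)$ with $t_1<\dots<t_5$.

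Omitting the fifth vector gives $c_j\ge(t_4-t_2)/(t_4-t_3)$. Omitting the first gives $c_j\ge(t_4-t_2)/(t_3-t_2)$. The reciprocals of these two bounds sum to $1$, so one bound is at least $2$. This proves the claim.

Call the first terms of the subsequence $a_1,\dots,a_{D-1}$ and the last terms $b_2,\dots,b_D$. Put
$$\xi_j(x)=\det(a_1,\dots,a_{j-1},x,b_{j+1},\dots,b_D).$$
These forms are positive on the remaining terms. If $v$ precedes $v'$ among those terms, then $\xi_{j+1}/\xi_j$ grows from $v$ to $v'$ by the factor $c_j$ of the tuple $(a_1,\dots,a_j,v,v',b_{j+1},\dots,b_D)$. This factor is at least $2$. ∎

In such coordinates, the cone spanned by $D$ of the vectors contains an explicit region.

**Lemma 4.2.** *Let $v_1,\dots,v_D\in K_{>0}^D$. Suppose that $a_j(i)=\operatorname{val}(v_{i,j+1}/v_{i,j})$ is strictly increasing in $i$ for each $j<D$. Then the $v_i$ are linearly independent, and every $z\in K_{>0}^D$ with*
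$$a_j(j)<\operatorname{val}(z_{j+1}/z_j)<a_j(j+1)\qquad(j<D)\tag{1}$$
*is a linear combination of them with positive coefficients.*

*Proof.* Such a $z$ exists because $\Gamma$ is divisible. Consider the matrix $M_{ji}=v_{i,j}z_i/(v_{i,i}z_j)$, whose diagonal entries are $1$. Write $\rho_l=\operatorname{val}(z_{l+1}/z_l)$.

For $j>i$ we have $\operatorname{val}M_{ji}=\sum_{l=i}^{j-1}(a_l(i)-\rho_l)<0$. For $j<i$ we have $\operatorname{val}M_{ji}=\sum_{l=j}^{i-1}(\rho_l-a_l(i))<0$. So $M$ is infinitesimally close to the identity. It is invertible, and $\mu=M^{-1}\mathbf 1$ is positive. Finally, $z=\sum_i(\mu_iz_i/v_{i,i})\,v_i$. ∎

### 4.2. Polyhedral sets without bends

An *arrangement* is a finite set of hyperplanes $\{w\in\Gamma^D:\langle a,w\rangle=c\}$ with $a\in\mathbb Z^D\setminus\{0\}$ and $\sum_ja_j=0$. Its *cells* are the classes of points with a common sign vector. Every cell is invariant under adding the same element to all coordinates.

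For a cell $\sigma$, let $V(\sigma)\subseteq\mathbb Q^D$ be the subspace orthogonal to the normals of all hyperplanes of the arrangement containing $\sigma$. It contains $\mathbf 1$. We write $\alpha^2$ for the coordinatewise square of a vector $\alpha$.

**Definition 4.3 (Bend).** Let $Y$ be a closed union of cells. A *bend* of $Y$ consists of a cell $\sigma\subseteq Y$ and rational vectors $\alpha\in V(\sigma)$ and $\ell\in V(\sigma)^\perp$ with two properties:

- $\langle\ell,\alpha^2\rangle>0$;
- for $w^0\in\sigma$, all $w\in Y$ near $w^0$ satisfy $\langle\ell,w-w^0\rangle\le0$.

For instance, the region $z_1z_3\le z_2^2$ outside a parabola gives the bend $\ell=(1,-2,1)$, $\alpha=(0,1,2)$.

**Lemma 4.4.** *Let $Y$ be a closed union of cells without bends. Suppose a cell $\sigma\subseteq Y$ contains two points whose difference has pairwise distinct coordinates. Then the coordinatewise maximum of finitely many points of $\sigma$ always lies in $Y$.*

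*Proof.* Near a cell, $Y$ is a translate of a union of rational cones determined by sign vectors. So the existence of a bend depends only on the normals and on the sign vectors of the cells of $Y$. A counterexample to the lemma is therefore described by a first-order sentence about ordered groups. The theory of non-trivial divisible ordered abelian groups is complete, so we may assume $\Gamma=\mathbb R$.

Among the cells of $Y$ whose closure contains $\sigma$, choose a cell $\tau$ of largest dimension. Near each point of $\tau$, the set $Y$ coincides with $\tau$. For $\alpha\in V(\tau)$ and $\ell\in V(\tau)^\perp$, neither $\ell$ nor $-\ell$ gives a bend, so $\langle\ell,\alpha^2\rangle=0$.

Thus $V(\tau)$ is closed under squaring and, by polarization, under coordinatewise products. It contains $\mathbf 1$ and a vector with pairwise distinct coordinates. By the Vandermonde determinant, $V(\tau)=\mathbb Q^D$. Hence $\tau$ is open.

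Suppose that a maximum $q$ of points of $\sigma$ lies outside $Y$. For a generic $p\in\tau$, the segment $[p,q)$ avoids all cells of codimension at least $2$. It therefore first leaves $Y$ through a cell of codimension $1$. Near this cell, $Y$ is a halfspace $\{\langle\ell,w\rangle\le c\}$ bounded by a hyperplane of the arrangement, and
$$\langle\ell,p\rangle<c<\langle\ell,q\rangle.$$

If two entries $\ell_i,\ell_j$ were positive, then $\alpha=\ell_je_i-\ell_ie_j$ would give a bend. So $\ell$ has exactly one positive entry, and the halfspace is closed under coordinatewise maxima. It contains $p$, hence $\tau$, hence $\sigma$, and therefore $q$. This is a contradiction. ∎

### 4.3. From bends to concave arcs

A *band* is a set $\{t\in K_{>0}:\tau_1<\operatorname{val}t<\tau_2\}$ with $\tau_1<\tau_2$ in $\Gamma$. Every band contains a smaller band that avoids any given finite set.

**Lemma 4.5.** *If a semialgebraic function $g$ takes only finite values on a band, then $tg'(t)$ is infinitesimal on some smaller band.*

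*Proof.* Shrink the band so that $g$ is $C^3$, the sign of $g'$ is constant, and $|tg'(t)|$ is monotone. Suppose $|t_0g'(t_0)|\ge c$ for some real $c>0$. This inequality persists on one side of $t_0$, over arbitrarily many consecutive intervals $[s,2s]$ inside the band.

By the mean value theorem, $g$ changes by at least $c/2$ on each of these intervals, always in the same direction. A point of the band on that side with a different valuation lies beyond all of them. At such a point $g$ is not finite, a contradiction. ∎

**Lemma 4.6.** *Let $Z\subseteq K_{>0}^D$ be semialgebraic, relatively closed, and closed under positive scaling. Suppose $Y=\operatorname{val}Z$ is a union of cells and has a bend. Then $Z\cap\{z_j=1\}$ has a concave arc for some $j$.*

*Proof.* Let $(\sigma,\alpha,\ell)$ be the bend. Rescale the coordinates so that $0\in\sigma$. We have $\langle\ell,\mathbf 1\rangle=\langle\ell,\alpha\rangle=0$, and $\alpha$ is not constant. By shifting and scaling $\alpha$ and renumbering, we may assume $\alpha_1=0$ and $\alpha_2=1$.

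On the chart $z_1=1$ use the coordinates $t=z_2$ and $y_j=z_jt^{-\alpha_j}$ for $j\ge3$. Choose a rational $\varepsilon>0$ with
$$\varepsilon\sum_j|\alpha_j(\alpha_j-1)|<\tfrac12\langle\ell,\alpha^2\rangle,$$
and put
$$G(y)=\prod_{j\ge3}y_j^{\ell_j}\,(y_j+1/y_j)^{-\varepsilon}.$$

Take $T$ with $\operatorname{val}T>0$ sufficiently small. For points of $Z$ with $t$ and all $y_j$ in $[1/T,T]$, the definition of a bend gives
$$\operatorname{val}G(y)=\langle\ell,\operatorname{val}z\rangle-\varepsilon\sum_{j\ge3}|\operatorname{val}y_j|\le0.\tag{2}$$
Equality forces $\operatorname{val}y=0$.

*The curve.* For $t\in[1/T,T]$, let $\varphi(t)$ be the maximum of $G$ over these points with the given $t$, and let $\varphi(t)=0$ if there are none. Choose a semialgebraic maximizer $y(t)$.

For every sufficiently small $\tau\in\Gamma$ we have $\tau\alpha\in\sigma\subseteq Y$. So some $t$ with $\operatorname{val}t=\tau$ has $\operatorname{val}\varphi(t)=0$. Pass to a band of such small valuations on which $\varphi$ is monotone. Each of its points lies between two points of the band with $\operatorname{val}\varphi=0$, so $\operatorname{val}\varphi=0$ throughout. By (2), $\operatorname{val}y(t)=0$ on this band.

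Apply Lemma 4.5 to each $y_j$ and then to each $ty_j'$. On a smaller band, the $y_j$ are $C^3$, and $ty_j'$ and $t^2y_j''$ are infinitesimal. Let $\gamma(t)\in Z$ be the point with coordinates $(t,y(t))$. Then $\gamma_1''=\gamma_2''=0$. For $j\ge3$ we get
$$t^2\gamma_j''/\gamma_j=\alpha_j(\alpha_j-1)+o(1),$$
where $o(1)$ denotes an infinitesimal.

*The function.* Let $J$ be an open interval inside this band. Put $\psi=\varphi(t)/G(y)-1$ on the open set where $t\in J$ and $1/T<y_j<T$ for all $j\ge3$. Then $\psi\ge0$ on $Z$ and $\psi\circ\gamma=0$. At $\gamma(t)$, for $j\ge3$,
$$z_j\,\partial_j\psi=-\ell_j+\varepsilon s_j,\qquad s_j=\frac{y_j-1/y_j}{y_j+1/y_j}\in(-1,1).$$
Since $\sum_{j\ge3}\ell_j\alpha_j(\alpha_j-1)=\langle\ell,\alpha^2\rangle$, we obtain
$$t^2\langle\nabla\psi(\gamma),\gamma''\rangle=-\langle\ell,\alpha^2\rangle+\varepsilon\sum_{j\ge3}s_j\alpha_j(\alpha_j-1)+o(1)<0.\qquad∎$$

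### 4.4. Bounding the number of intervals

*Proof of Theorem 3.4.* Suppose that no bound exists. Then for every $n$ there are a member $X$ of the family without concave arcs, a linear map $\pi$, points $x_1,\dots,x_n\in X$ and numbers $t_i$ with
$$\pi(x_i)<t_i<\pi(x_{i+1}),\qquad X\cap\operatorname{conv}\{x_1,\dots,x_n\}\cap\{\pi=t_i\}=\varnothing.\tag{3}$$

**Step 1: an infinite sequence.** By compactness, the intersections in (3) stay empty if we add a small cube $[-\delta,\delta]^d$ to both $X$ and the convex hull. By Lemma 3.8, the thickened set has no concave arc. We add $\delta$ to the parameters of the family and move the $x_i$ slightly within the thickened set. We may thus assume that they are in general position.

Put $D=d+1$ and $v_i=(1,x_i)$. Passing to subsequences, we may also assume that the conclusion of Lemma 4.1 holds for each $n$.

Take the ultraproduct of these data along a non-principal ultrafilter on $\mathbb N$. We obtain a real closed field $K\supsetneq\mathbb R$, a closed bounded semialgebraic set $X\subseteq K^d$, and an infinite sequence $x_1,x_2,\dots$ in $X$. Every finite initial segment satisfies (3).

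The set $X$ has no concave arc. Such an arc would be given by finitely many formulas and parameters, and its defining properties are first-order. By Łoś's theorem, almost all of the real sets would then have one.

The forms $\xi_j$ are positive on all $v_i$, and $\operatorname{val}(\xi_{j+1}(v_i)/\xi_j(v_i))$ is strictly increasing in $i$. By Lemma 4.2 the $\xi_j$ are linearly independent. We use them as coordinates on $K^D$ from now on.

**Step 2: the polyhedral set.** Let $Z$ be the part of the cone $\{\lambda(1,x):\lambda>0,\ x\in X\}$ in the open positive orthant. It is relatively closed. Put $Y=\operatorname{val}Z$.

By (Trop), applied in the chart $z_1=1$, the closed set $Y$ is a union of cells of an arrangement. Describe $Z$ by sign conditions on homogeneous polynomials. Add to the arrangement all hyperplanes on which two terms of one of these polynomials have the same valuation in absolute value. Off the hyperplanes, one term dominates each polynomial. Consequently:
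$$\text{if }z\in K_{>0}^D\text{ and }\operatorname{val}z\in Y\text{ lies on no hyperplane, then }z\in Z.\tag{4}$$

By Lemmas 4.6 and 3.9, a bend of $Y$ would give a concave arc of $X$. So $Y$ has no bend.

Infinitely many $w_i=\operatorname{val}v_i$ lie in one cell $\sigma\subseteq Y$. Keep $2D$ of them, numbered $1,\dots,2D$ in order. The coordinates of $w_2-w_1$ are strictly increasing, so Lemma 4.4 applies to $\sigma$.

Let $C$ be the cone spanned by $v_1,\dots,v_{2D}$, without the origin. For $z\in C$, the point $\operatorname{val}z$ is a maximum of finitely many points of $\sigma$. Hence $\operatorname{val}C\subseteq Y$.

By (3), there is a linear form $h(z)=\sum_jh_jz_j$ that is negative on $v_1,\dots,v_D$, positive on $v_{D+1},\dots,v_{2D}$, and has no zero on $Z\cap C$. Together with (4), this shows:
$$\text{if }z\in C\text{ and }h(z)=0,\text{ then }\operatorname{val}z\text{ lies on a hyperplane of the arrangement.}\tag{5}$$

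**Step 3: the contradiction.** Choose $z'$ satisfying (1) for $v_1,\dots,v_D$, and $z''$ satisfying (1) for $v_{D+1},\dots,v_{2D}$. By Lemma 4.2, $h(z')<0<h(z'')$. Rescale them so that $z=z'+z''$ has $h(z)=0$.

The inequalities (1) are strict. So there is $r>0$ in $\Gamma$ such that the coordinatewise product $\zeta z=\zeta z'+\zeta z''$ lies in $C$ whenever $\zeta>0$ and $|\operatorname{val}\zeta_j|<r$ for all $j$.

Let $h_pz_p$ be the largest term of $h(z)$ and $h_qz_q$ the most negative one. Since $h(z)=0$, their absolute values have equal valuation. Take any $\eta\in\Gamma^D$ with $\eta_p=\eta_q=0$ and $0<\eta_j<r$ otherwise. Define $\tilde z$ as follows:

- keep $\tilde z_p=z_p$;
- for $j\notin\{p,q\}$, choose $\tilde z_j>0$ with $\operatorname{val}\tilde z_j=\operatorname{val}z_j-\eta_j$;
- solve $h(\tilde z)=0$ for $\tilde z_q$.

The terms $h_j\tilde z_j$ with $j\notin\{p,q\}$ are infinitesimal relative to $h_pz_p$. Hence $\tilde z_q>0$ and $\operatorname{val}\tilde z_q=\operatorname{val}z_q$. Thus $\operatorname{val}\tilde z=\operatorname{val}z-\eta$ and $\tilde z\in C$.

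By (5), finitely many hyperplanes cover all the points $\operatorname{val}z-\eta$. These points form an open box in the coordinates other than $p$ and $q$, so one hyperplane contains them all. It has the form $w_p-w_q=c$ and contains $\operatorname{val}z$.

The numbers $w_{i,p}-w_{i,q}$ are strictly monotone in $i$, so this hyperplane does not contain $\sigma$. Hence $\sigma$ lies in one of its open halfspaces. That halfspace is closed under finite coordinatewise maxima, so it contains $\operatorname{val}z$. This is a contradiction. ∎

## 5. Checking specifications

We now prove Theorem 3.3. Membership in NP holds for every $\Phi$. By Carathéodory's theorem, each outcome lies in the convex hull of at most $k$ vertices of $Q_{\mathcal M}$. We guess corresponding vertices of the frequency polytope and use (QE) to test whether the hull of their outcomes meets $\Phi_b$.

### 5.1. The polynomial-time case

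**Proposition 5.1.** *Suppose that $\operatorname{cl}(\Phi_b\cap A)$ has no concave arc for any rational $b$ and $A$. Given $b\in\mathbb Q^m$ and a projected polytope $Q\subseteq\Delta$, one can decide in polynomial time whether $Q$ meets $\Phi_b$.*

The algorithm either finds that $\Phi_b$ meets the relative interior of $Q$, or confines the intersection to polynomially many facets.

**Coordinates.** Compute the affine hull $A$ of $Q$ and its dimension $d$. If $d=0$, test the single point. Otherwise parametrize $A$ by $d$ of the coordinates. Then $Q$ is a full-dimensional subset of $[0,1]^d$.

Let $X\subseteq[0,1]^d$ represent $\operatorname{cl}(\Phi_b\cap A)$. This set belongs to a fixed semialgebraic family, whose parameters are $b$ and the parametrization of $A$. So Theorem 3.4 gives a bound $N\ge2$ that depends only on $\Phi$.

**Precision.** Normalize the facets of $Q$ as in (LP). We can compute a rational $\delta>0$ of polynomial bit size such that, for every set $I$ of facets,
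$$X\cap\{f>0\text{ for all }f\in I\}\ne\varnothing\quad\Longrightarrow\quad X\cap\{f\ge\delta\text{ for all }f\in I\}\ne\varnothing.\tag{6}$$
Indeed, under the premise, the positive $\delta$ satisfying the conclusion form an interval starting at $0$. By (QE), a finite right endpoint is a root of a non-zero integer polynomial of bounded degree and polynomial bit size. These bounds do not depend on $I$, so the endpoint is at least $2^{-\mathrm{poly}}$.

Choose a polynomially bounded $L$ such that every facet function varies by less than $\delta/2$ on cubes of side $2^{-L}$. A *grid interval* is a closed interval between consecutive multiples of $2^{-L}$ in $[0,1]$. The algorithm maintains a growing set $I$ of facets, initially empty, and the polytope
$$P_I=\{z\in[0,1]^d:f(z)\ge\delta\text{ for all }f\in I\}.$$

**Algorithm 5.2 (Clear$(j,B)$).**

**Input:** $1\le j\le d+1$ and a box $B=J_1\times\dots\times J_{j-1}\times[0,1]^{d-j+1}$ with grid intervals $J_i$.

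**Task:** Enlarge $I$ so that $X\cap P_I\cap B=\varnothing$, or stop the whole computation with "yes".

1. If $X\cap P_I\cap B=\varnothing$, return.
2. If $j=d+1$, find a facet $f$ with least value at the centre of $B$. If this value is at least $\delta/2$, stop with "yes". Otherwise add $f$ to $I$ and return.
3. For $r=0,\dots,L$, compute the projection $T$ of $X\cap P_I\cap B$ to coordinate $j$. For each multiple $t$ of $2^{-r}$ in $T$, call Clear$(j+1,B')$. Here $B'$ restricts coordinate $j$ of $B$ to a grid interval containing $t$.
4. Compute $T$ once more. Make the same call for every grid interval that meets $T$.

**Lemma 5.3.** *Algorithm 5.2 fulfils its task in polynomial time. If it answers "yes", then $Q$ meets $\Phi_b$.*

*Proof.* Suppose step 2 answers "yes". Then all facet functions are positive on $B$, so a point of $X$ lies in the interior of $Q$. Since $X$ is the closure of $\Phi_b\cap A$, this interior meets $\Phi_b$.

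If step 2 adds $f$ instead, then $f<\delta$ on $B$, and $P_I\cap B$ becomes empty. As $P_I$ only shrinks, a cleared box stays cleared. Correctness follows by downward induction on $j$.

By Theorem 3.4, $T$ always consists of at most $N$ intervals. Round $0$ makes at most two calls. At the start of a round $r\ge1$, the set $T$ contains no multiple of $2^{1-r}$. Each of its intervals therefore contains at most one multiple of $2^{-r}$, and the round makes at most $N$ calls. In step 4, $T$ contains no multiple of $2^{-L}$, so it meets at most $N$ grid intervals.

Each invocation thus makes at most $N(L+2)$ direct calls, and the recursion depth is at most $d+1$. Hence the number of invocations and the size of $I$ are polynomial. All added inequalities are facets of $Q$ and have polynomial bit size. Each step takes polynomial time by (LP) and (QE). ∎

*Proof of Proposition 5.1.* Run Clear$(1,[0,1]^d)$. If it does not answer "yes", it ends with $X\cap P_I=\varnothing$. By (6), every point of $Q\cap\Phi_b$ then lies on one of the facets in $I$.

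These facets are projected polytopes of dimension $d-1$, and we recurse on each of them. The depth is less than the constant $k$, so the total time is polynomial. ∎

Taking $Q=Q_{\mathcal M}$ proves Theorem 3.3(2).

### 5.2. The NP-complete case

We first encode an NP-hard problem along a parabola and then move the encoding onto a given concave arc.

A *payoff MDP* is an acyclic MDP whose terminal states carry payoffs $(s,y)\in\mathbb Q^2$. Let $\Pi$ be the convex set of expected payoffs under all schedulers. The Max-Cut problem asks whether a graph with $e\ge1$ edges has a cut with at least $\beta\ge1$ edges. It is NP-complete [GJ79].

**Lemma 5.4.** *From a Max-Cut instance one can compute in polynomial time a payoff MDP and a rational $\eta\in(0,1]$ with the following properties. For a positive instance, some point of $\Pi$ satisfies $y=s^2$. For a negative instance, all points of $\Pi$ satisfy $y\ge s^2+\eta$.*

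*Proof.* The *value* of a state is the maximal expectation of $2\theta s-y$ from that state, viewed as a function of $\theta\in\mathbb R$.

*Circuits.* Consider a circuit that starts from rational affine functions of $\theta$ and uses maxima and non-negative rational linear combinations. We turn it into a payoff MDP in which each gate $g$ has a state of value $2^{-e_g}g$, with $e_g$ polynomially bounded.

An affine function is a terminal state. For $g=\sum_i\mu_ig_i$, choose $e_g$ with $\sum_i\mu_i2^{e_{g_i}-e_g}\le1$. Move to the state of $g_i$ with probability $\mu_i2^{e_{g_i}-e_g}$, and otherwise to a terminal state with payoff $(0,0)$. For a maximum, first equalize the exponents in this way and then use a nondeterministic choice. Scaling all payoffs at the end makes the initial value equal to the output of the circuit.

*The parabola.* Let the vertices of the graph be $0,\dots,\nu-1$. Take the least $l$ with $2^l\ge16e$, and put $n=\nu l$ and $\varepsilon=8^{-n}$. Define
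$$r_0=\theta,\qquad r_{i+1}=2|r_i|-1,\qquad a_i=4^{-i}|r_i|,\qquad B_i=\sum_{j<i}a_j,\qquad M_i=B_i+2a_i.$$
The identity $r_i^2=|r_i|-\frac14+\frac14r_{i+1}^2$ gives
$$\theta^2=B_n-\kappa+4^{-n}r_n^2,\qquad\text{where }\kappa=\sum_{i<n}4^{-i-1}.\tag{7}$$
The functions $B_i$ and $M_i$ have circuits of the above kind. Namely, $B_0=0$, $M_0=\max(2\theta,-2\theta)$, and
$$B_i=\tfrac12(B_{i-1}+M_{i-1}),\qquad M_i=\max\bigl(M_{i-1}-2\cdot4^{-i},\ B_{i-1}+2\cdot4^{-i}\bigr).$$

Every sum $\sum_{j<n}c_ja_j$ with $|c_j-1|\le2^{-n}$ is a non-negative combination of the $M_j$. To see this, put $S_n=0$, $S_j=(c_j+S_{j+1})/2$ and $\mu_j=S_j-S_{j+1}$. The coefficient of $a_j$ in $\sum_i\mu_iM_i$ is $2\mu_j+S_{j+1}=c_j$. Moreover, $\mu_j=(c_j-S_{j+1})/2\ge0$, because
$$S_{j+1}\le(1+2^{-n})(1-2^{1-n})\le1-2^{-n}\le c_j.$$

*The graph.* Put $z_j=|r_{jl}|$ and $g=\sum_{\{i,j\}\text{ edge}}|z_i-z_j|$. The preceding paragraph applies to the functions $B_n\pm\varepsilon(z_i-z_j)$. Taking the maximum of the two for each edge and averaging over the edges gives a polynomial-size circuit for
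$$V(\theta)=B_n-\kappa+\frac\varepsilon e\Bigl(g-\beta+\frac12\Bigr).$$
For the resulting MDP, (7) yields
$$\max_{(s,y)\in\Pi}(s^2-y)=\max_\theta\,(V(\theta)-\theta^2),\qquad V(\theta)-\theta^2=\frac\varepsilon e\Bigl(g-\beta+\frac12\Bigr)-4^{-n}r_n^2.$$
Put $\eta=\varepsilon/(2e)$.

*Negative instances.* If $|\theta|\le1$, then all $z_j$ lie in $[0,1]$. As $g$ is convex in $z$, it is at most the size of a maximum cut, so $g\le\beta-1$. If $|\theta|>1$, then $1<|r_0|<r_1<\dots<r_n$, so $\varepsilon g/e\le\varepsilon r_n\le4^{-n}r_n^2$. In both cases $V(\theta)-\theta^2\le-\eta$.

*Positive instances.* Fix a cut with at least $\beta$ edges. Set $r_n=0$ and choose $r_i=\pm(1+r_{i+1})/2$ backwards. Use the minus sign exactly at the indices $jl+1$ with $j$ on the first side of the cut.

A plus sign halves the distance to $1$, so $|r_{jl+1}|\ge1-2^{2-l}$. Thus $z_j$ is within $2^{1-l}$ of $0$ on the first side, and within $2^{1-l}$ of $1$ on the second. For $\theta=r_0$ we get $g\ge\beta-e2^{2-l}\ge\beta-\frac14$, and hence $V(\theta)>\theta^2$. So some point of $\Pi$ has $y<s^2$.

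Finally, add an initial action leading to the payoff $(0,1)$. This preserves the bound for negative instances, since $\{y\ge s^2+\eta\}$ is convex. For positive instances, convexity of $\Pi$ now gives a point with $y=s^2$. ∎

*Proof of Theorem 3.3(1).* Fix $b$, $A$ and a concave arc $(\gamma,\psi)$ of $X=\operatorname{cl}(\Phi_b\cap A)$. Let $\Delta_A$ be the rational polytope $\Delta\cap A$.

By Tarski transfer, the arc can be chosen with real algebraic coefficients. After shrinking $J$ and shifting it by a rational number, we have $0\in J$, and $\gamma$ stays in the relative interior of one face $F$ of $\Delta_A$. The vectors $p,u,v$ of Lemma 3.7 are then fixed and algebraic, and $u,v$ are parallel to $F$.

Apply Lemma 5.4, and let $R\ge1$ be a rational bound on the absolute values of all payoffs. For rational constants $C_1$ and $c_1$ chosen below, put
$$h=c_1\eta/R^3,\qquad\rho=hR,\qquad\lambda=C_1\rho^3.$$
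In polynomial time, compute rational approximations $\tilde p,\tilde u,\tilde v$ of $p,u,v$ with error at most $h^3$. Take $\tilde p$ in the affine hull of $F$ and $\tilde u,\tilde v$ parallel to $F$. The affine map
$$\Lambda(s,y)=\tilde p+hs\tilde u+h^2y\tilde v$$
sends $[-R,R]^2$ into $F$ if $c_1$ is small.

Build an acyclic MDP with one terminal state for each of the $k$ outcomes. With probability $\lambda$, it enters a state whose actions realize the vertices of $\Delta_A$. Otherwise it runs the payoff MDP, and on reaching the payoff $(s,y)$ it draws an outcome from the distribution $\Lambda(s,y)$. Its outcome polytope is
$$Q=(1-\lambda)\Lambda(\Pi)+\lambda\Delta_A.$$

For a positive instance, take $(s,s^2)\in\Pi$ and put $q=\Lambda(s,s^2)$. Since $\gamma(hs)\in X$, some $x\in\Phi_b\cap A$ lies within $\rho^3$ of $\gamma(hs)$. By Lemma 3.7, $x-q=O(\rho^3)$, with a constant independent of $C_1$.

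The point $x'=q+(x-q)/\lambda$ lies in $A$, within $O(\rho)+O(1/C_1)$ of $p$. For large $C_1$ and small $c_1$, it satisfies the inequalities of $\Delta_A$ that are strict at $p$. It also satisfies those that are tight at $p$, because they hold at $x$ and are tight at $q\in F$. So $x'\in\Delta_A$, and $x=(1-\lambda)q+\lambda x'$ lies in $Q\cap\Phi_b$.

For a negative instance, each $x\in Q$ equals $p+hsu+h^2yv+O(\rho^3)$ for some $(s,y)\in\Pi$. With $C_1$ now fixed, Lemma 3.7 gives
$$\psi(x)\le-c\,h^2\eta+O(h^3R^3)=h^2\eta\,(-c+O(c_1)),$$
which is negative for small $c_1$. So $Q$ misses $X$. Since $Q\subseteq A$, it misses $\Phi_b$. ∎

**Remark 5.5 (Linear programming with one non-convex constraint).** Both upper bounds use only that $Q_{\mathcal M}$ is a projected polytope. The same dichotomy therefore holds for deciding whether an arbitrary projected polytope in $\Delta$ meets $\Phi_b$. ◁

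## 6. Applications

### 6.1. ω-regular events

A fixed number $n$ of ω-regular events has $k=2^n$ truth patterns. A first-order condition on the probabilities of Boolean combinations of these events is a specification on the distribution of the patterns.

**Corollary 6.1.** *Theorem 3.3 holds for arbitrary MDPs and a fixed number of events given by deterministic Rabin automata.*

*Proof.* The lower bound needs only reachability events. For the upper bounds we extend the end-component construction of [BPZ24, Section 6] to several automata.

Give terminal states self-loops, form the product with the automata, and collapse its maximal end components. Add one terminal state for each pattern. From a collapsed component, add an action leading to a pattern's state if the component contains an end component whose set of states has that pattern.

This test takes polynomial time. We try all choices of one Rabin pair for each event that is to hold, and the remaining requirement is a Streett condition on end components [dA97].

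Almost surely, the states and actions seen infinitely often form an end component. Conversely, inside a maximal end component a scheduler can reach any given end component and visit exactly its states forever. So the new MDP has no end components, and its outcomes are exactly the achievable distributions of patterns. ∎

### 6.2. Causes and their quality measures

For the two events "cause" and "effect", an outcome is a confusion matrix $(\mathsf{tp},\mathsf{fp},\mathsf{fn},\mathsf{tn})$. A quality measure is a semialgebraic partial function $f$ of this matrix. As in [BPZ24], the quality of a candidate is the infimum of $f$ over the schedulers for which it is defined. This infimum is below $b$ exactly when some scheduler gives $f<b$.

**Corollary 6.2.** *For every semialgebraic quality measure, deciding whether the quality of a given candidate is below a given threshold is in P or NP-complete. The problem is NP-complete for the Matthews correlation coefficient, Cohen's $\kappa$ and informedness. Checking whether a given set is a GPR cause is coNP-complete.*

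*Proof.* The first claim follows from Corollary 6.1. For the others, consider the plane $A=\{\mathsf{fp}=\mathsf{fn}\}$ with coordinates $p=\mathsf{tp}+\mathsf{fp}$ and $y=\mathsf{tp}$. On $A$, all three measures equal $(y-p^2)/(p(1-p))$.

For a rational $b\in[0,1)$, the sublevel set is the region $y<bp+(1-b)p^2$. Its boundary parabola is a concave arc of its closure, with $\psi=bp+(1-b)p^2-y$. The set of outcomes violating the GPR condition has the same concave arc for $b=0$.

To obtain an instance with sets of states, turn the outcomes $\mathsf{tp}$ and $\mathsf{fp}$ of the reduction into the two cause states. The first leads surely to an effect state and the second to a terminal non-effect state. Declare the outcome $\mathsf{fn}$ an effect state too. Both cause states are reachable, and neither is reachable from the other, so the minimality requirement of [BPZ24] holds. Membership of the GPR check in coNP is shown in [BPZ24]. ∎

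Measures with convex sublevel sets fall on the tractable side. Besides precision, recall and f-score, they include the non-linear Fowlkes–Mallows index $\mathsf{tp}/\sqrt{(\mathsf{tp}+\mathsf{fp})(\mathsf{tp}+\mathsf{fn})}$.

### 6.3. Closed specifications

For closed sets without parameters, the sections in Theorem 3.3 are unnecessary.

**Corollary 6.3.** *Let $\Phi\subseteq\Delta$ be a closed specification without parameters. Then $\mathrm{Sat}(\Phi)$ is NP-complete if $\Phi$ has a concave arc, and is in P otherwise. It is decidable which case applies.*

*Proof.* We first show that a concave arc of a set $X$ rules out any bound as in Theorem 3.4. Use the notation of Lemma 3.7. Differentiating $\psi\circ\gamma=0$ twice shows that $u\ne0$, so we can choose $\pi$ with $\pi(u)=1$. Let $P$ be the convex hull of the points $\gamma(hi/n)$ for $0\le i\le n$.

Each $x\in P$ equals $p+hsu+h^2yv+O(h^3)$, with $(s,y)$ in the convex hull of the points $(i/n,i^2/n^2)$. If $\pi(x-p)=h(i+\frac12)/n$, then $y-s^2\ge1/(4n^2)-O(h)$. For small $h$ this gives $\psi(x)<0$. Hence $\pi(X\cap P)$ has more than $n$ components.

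Now suppose that a section $\Phi\cap A$ has a concave arc. The polytopes just constructed lie in $A$, so they also rule out a bound for $\Phi$. By Theorem 3.4, $\Phi$ itself has a concave arc. The classification follows from Theorem 3.3.

To decide the case, run two searches in parallel. One enumerates formulas that could define a concave arc for some values of their parameters. The other looks for an $n$ such that $\Phi$ admits no configuration (3). Each individual test is a first-order sentence over the reals, and exactly one search succeeds. ∎

## 7. Conclusion

We classified every fixed first-order condition on finitely many probabilities in an MDP as polynomial-time solvable or NP-complete. One local pattern, the concave arc, accounts for all the hard cases. Its absence bounds the number of intervals that a cutting-plane search has to follow.

### Effectiveness of the criterion

The criterion is decidable for closed specifications without parameters. In general it involves arithmetic. If $\Psi$ is a hard specification and $g$ an integer polynomial, then $g(b)=0\wedge\Psi(x)$ meets the hardness criterion exactly when $g$ has a rational zero. Deciding the criterion for all formulas is thus at least as hard as Hilbert's tenth problem over $\mathbb Q$.

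### Future directions

The bound $N$ comes from Ramsey's theorem and an ultraproduct, and we have no useful estimate for it. The algorithm does not need to know $N$, but an estimate would make its running time explicit. It also remains open whether the tractable cases can be solved with an exponent that is independent of the number of outcomes.
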